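\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\He}{He}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

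\title{Limiting Norms from Rooted Graphs:\\Exact Constants for Graph Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Xu, Fu, Qiao, and Tao determined the expected norm of a graph matrix in the
dense Rademacher model up to a factor depending on its shape. We determine
that factor. For every fixed simple shape $\alpha$,
\[
 \frac{\norm{M_\alpha}}{n^{(v+h-s)/2}(\log n)^{a_*/2}}
 \longrightarrow\kappa_\alpha|Z_\alpha|
\]
in distribution and with all moments. The variable $Z_\alpha$ is an explicit
product of Hermite polynomials in independent Gaussians, and equals one if the
shape has no detached component. The constant $\kappa_\alpha$ is the largest
norm of an explicit operator on rooted graphs, as its weights range over a
finite-dimensional convex body. It is approximated by algebraic numbers at an
explicit rate, and has a closed form when $s=1$ and $a_*\ge1$. We also find the
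limiting norm of every fixed real linear combination of normalized graph
matrices whose components all meet the boundary.

The proof lets the matrix act on Fourier polynomials of logarithmic degree.
Vertices of high degree then carry Gaussian weights, at most $s$ of these
vertices interact, and a noise cutoff confines the weights to values that occur
in a typical sample. A second-moment argument realizes each such value.
\end{abstract}

\section{Introduction}

A spectral certificate succeeds when the norm of a random matrix stays below a
threshold. If the matrix and the threshold have the same order, the leading
constant decides the outcome. For the dependent matrices of average-case
complexity, known as graph matrices, this level of precision was behind the
recent asymptotics of the Lov\'asz theta function of $G(n,1/2)$ \cite{PX} and
one proof of the ellipsoid fitting threshold \cite{CPTX}. Both works analyze
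families of matrices adapted to the problem at hand. We ask for the general
rule: \emph{does the normalized norm of every graph matrix converge, and to
what?}

Three examples show what the answer has to contain. Give each pair in $[n]$ an
independent uniform sign $\xi_{ij}$. The symmetric matrix of these signs has
norm $(2+o(1))\sqrt n$, and the constant is the edge of the semicircle law. The
diagonal matrix of its row sums has norm $(\sqrt2+o(1))\sqrt{n\log n}$, and the
constant comes from a Gaussian maximum. Finally, the matrix with entries
\begin{equation}\label{eq:cycle}
 M[(i,j),k]=\xi_{ik}\xi_{jk}\sum_{z\notin\{i,j,k\}}\xi_{iz}\xi_{jz}
 \qquad(i,j,k\text{ distinct})
\end{equation}
has almost all singular values near $n^{3/2}$, but its norm is
$(\sqrt2+o(1))n^{3/2}$ (Example~\ref{ex:cycle}). This constant comes from an
outlier. A general shape can combine all three effects.

The order of growth is well understood. Ahn, Medarametla, and Potechin
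\cite{AMP} found the power of $n$. Matrix chaos inequalities removed the
logarithmic loss for some shapes \cite{BLNvH}. Xu, Fu, Qiao, and Tao
\cite[Theorem~1.3]{XFQT} then proved, for every shape and with the parameters
recalled below, that
\begin{equation}\label{eq:xfqt}
 c_\alpha\le\frac{\E\norm{M_\alpha}}{n^{(v+h-s)/2}(\log n)^{a_*/2}}\le C_\alpha .
\end{equation}
Exact information has been available for special families. Cai and Potechin
\cite{CP} found the limiting singular value law of the Z-shape. Potechin and Xu
\cite{PX} showed that their normalized backbone-correction matrices have norm
$2+o(1)$, and treated linear combinations of them. The paper \cite{XFQT} also
finds an exact edge in a different model, tensor networks with independent
complex Gaussian tensors.

We show that the ratio in \eqref{eq:xfqt} converges for every shape, and
identify both its limit and the limiting law of the norm.

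\subsection{A variational rule for the exact constant}

We use the model and notation of \cite{XFQT}, and write
$\xi_F=\prod_{e\in F}\xi_e$.

\begin{definition}[Shapes and separators]
A \emph{shape} $\alpha=(W,E,U,V)$ is a finite simple graph with two tuples
$U,V$, each of distinct vertices. The tuples may overlap or be empty. Its graph
matrix is
\[
 M_\alpha=\sum_{\phi:W\hookrightarrow[n]}\xi_{\phi(E)}\,e_{\phi(U)}e_{\phi(V)}^* .
\]
Let $v=|W|$. A \emph{separator} is a vertex set meeting every $U$--$V$ path, and
$s$ is the least size of one. For a minimum separator $S$, let $A_S$ and $B_S$
be the unions of the components of $\alpha-S$ that meet $U$ and $V$,
respectively. Any other component with a neighbor in $S$ is \emph{active}. Their
number is $a(S)$, its maximum over minimum separators is $a_*$, and $S$ is
\emph{optimal} if it attains $a_*$.

A component of $\alpha$ missing $U\cup V$ is either one of $h$ isolated
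vertices or is called \emph{detached}. Deleting both kinds leaves the
\emph{core}, which has the same $s$ and $a_*$.
\end{definition}

The limit operator acts on unlabeled rooted graphs in which a few vertices keep
their names.

\begin{definition}[Skeletons and pieces]
Fix a finite set $R$ of \emph{pins}. A \emph{state} $(\mathbf i,F)$ is a tuple
$\mathbf i$ of distinct \emph{roots} and a finite edge set $F$. Its vertices are
the roots and the endpoints of edges; those outside $R$ are \emph{free}. Its
\emph{type} $\Gamma$ is its class under renaming of free vertices. Write
$|\Gamma|$ for the number of free vertices and $\aut\Gamma$ for the number of
permutations of them that preserve $\mathbf i$ and $F$.

A state is a \emph{skeleton} if each free vertex is joined to a root by a path
of free vertices. A state $P$ without roots is a \emph{piece} if it has an edge
and its free vertices form a connected set meeting every edge. The pins it
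contains are its \emph{feet} $\partial P$. Every state is uniquely the union of
a skeleton and pieces, with disjoint sets of free vertices.
\end{definition}

\begin{definition}[Feasible fields]
Let $\cP_R$ be the finite set of types of pieces with at most $v$ free vertices
and between $1$ and $s$ feet. A \emph{field} is a vector
$t\in\mathbb R^{\cP_R}$. It is \emph{feasible} if
\begin{equation}\label{eq:feasible}
 I_J(t):=\frac1{2|J|}\sum_{\partial P\subseteq J}\frac{t_P^2}{\aut P}\le1
 \qquad\text{for all }J\subseteq R,\ 1\le|J|\le s .
\end{equation}
\end{definition}

\begin{definition}[Moves and the limit operator]\label{def:move}
Let $\alpha$ be a core shape. A \emph{move} from a state $(\mathbf j,F)$ is an
optimal separator $S$ together with an injection $\phi$ of $S\cup B_S$ into the
vertices of the state, such that
\begin{enumerate}
\item $\phi(V)=\mathbf j$ and the vertices of $\phi(B_S)$ are free;
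\item the edges of $F$ meeting $\phi(B_S)$ are exactly the images of the edges
of $\alpha$ meeting $B_S$.
\end{enumerate}
Extend $\phi$ to $A_S$ using new free vertices. The \emph{result} is
$(\phi(U),F\triangle\phi(E_S))$, where $E_S$ is the set of edges inside
$A_S\cup S\cup B_S$. Thus the move deletes the right part of the shape, toggles
the edges in the separator, and attaches the left part.

If $\phi$ maps all neighbors of an active component $K$ to pins, then $K$
attached to these pins is a piece $P(K,\phi)$. The \emph{weight} of the move is
$\prod_Kt_{P(K,\phi)}$ if this holds for every active $K$, and zero otherwise.

Let $\cK_R$ be the Hilbert space with an orthogonal basis $[\Gamma]$ indexed by
skeleton types, with $\norm{[\Gamma]}^2=\aut\Gamma$. On skeletons with $|V|$
roots define
\[
 \cM^R_\alpha(t)[\Gamma]=\sum_{\text{moves from }\Gamma}\text{weight}\cdot[\text{result}],
 \qquad
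 \kappa_\alpha=\max_{t\text{ feasible}}\norm{\cM_\alpha^{[s]}(t)} .
\]
For a general shape, $\kappa_\alpha$ is the constant of its core.
\end{definition}

\begin{theorem}[Exact graph-matrix norm]\label{thm:main}
Let $\alpha$ be any fixed shape, with $m_H$ detached components isomorphic to
$H$. Let the $g_H$ be independent standard Gaussians, let $\He_m$ be the monic
Hermite polynomials, and put
$Z_\alpha=\prod_H(\aut H)^{m_H/2}\He_{m_H}(g_H)$.
Then $0<\kappa_\alpha<\infty$, and
\[
 \frac{\norm{M_\alpha}}{n^{(v+h-s)/2}(\log n)^{a_*/2}}\longrightarrow\kappa_\alpha|Z_\alpha|
\]
in distribution and with all moments. In particular,
\[
 \E\norm{M_\alpha}=\bigl(\kappa_\alpha\E|Z_\alpha|+o(1)\bigr)\,
 n^{(v+h-s)/2}(\log n)^{a_*/2}.
\]
\end{theorem}

The pins stand for exceptional labels, and $t_P\sqrt{\log n}$ is the normalized
signed count of copies of $P$ at those labels. Condition \eqref{eq:feasible}
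says that the $n^{|J|}$ choices of $J$ can pay for the deviations attached to
it. Constraints of this form are familiar from the nonhierarchical random
energy model of Bolthausen and Kistler \cite{BK}.

\subsection{Linear combinations and finite evaluation}

Positivity arguments concern sums of graph matrices, and the norm of a sum
depends on cancellation between its terms. The same rule covers this case.
Fix finitely many core shapes with common values of $|U|$ and $|V|$, and real
coefficients $c_\alpha$. Write $v_\alpha,s_\alpha,a_\alpha$ for the parameters
$v,s,a_*$ of each shape, and $v,s,a$ for their maxima. Put $L=\log n$ and
\[
 M=\sum_\alpha c_\alpha\,n^{-(v_\alpha-s_\alpha)/2}L^{-a_\alpha/2}M_\alpha,
 \qquad
 \cM^R(t)=\sum_\alpha c_\alpha\cM_\alpha^R(t).
\]

\begin{theorem}[Exact norm of a linear combination]\label{thm:sum}
In probability and in every $L^q$ with $q<\infty$,
\[
 \norm M\longrightarrow\kappa:=\max_{t\text{ feasible}}\norm{\cM^{[s]}(t)} .
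\]
\end{theorem}

The identity is a graph matrix. If $M$ is symmetric, applying the theorem to
$CI\pm M$ with $C$ large therefore gives the limits of both extreme eigenvalues.

Although $\cK_R$ is usually infinite-dimensional, the constant of a shape is
determined to any accuracy by a finite calculation. Let $\kappa_\alpha^{(r)}$ be
defined like $\kappa_\alpha$, after compressing the operator to skeletons with
at most $r$ free vertices.

\begin{theorem}[Finite evaluation of the constant]\label{thm:finite}
For a core shape, $k\ge1$, and $r=2kv$,
\[
 \kappa_\alpha^{(r)}\le\kappa_\alpha\le(r+1)^{s/(2k)}\kappa_\alpha^{(r)} .
\]
Each $\kappa_\alpha^{(r)}$ is an algebraic number computable from $\alpha$ and $r$.
\end{theorem}

Often the maximum can be found by hand. Corollary~\ref{cor:closed} gives a
closed form whenever $s=1$ and $a_*\ge1$. For example, the path $u-x-y-v$ with
two leaves at $x$, and the same path with one leaf at each of $x$ and $y$, are
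the pair of trees compared in \cite{XFQT}. Their expected norms are asymptotic to
\[
 2\,n^{5/2}\log n\qquad\text{and}\qquad\sqrt2\,n^{5/2}\sqrt{\log n}.
\]

\subsection{Proof ideas: Fourier states, pins, and a noise cutoff}

\paragraph{Replacing the matrix by a deterministic operator.}
We let $M$ act on vector-valued polynomials of degree $O(\log n)$. This is the
Boolean form of the Fock-space method, developed for Gaussian matrix series by
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW}; see also
the works cited there. Basis vectors are states, and every transition between
two states determines a separator. On permutation-invariant vectors, pieces act
as independent Gaussians. At fixed degree, this last fact goes back to Janson
\cite{Janson}, and to Jones and Pesenti \cite{JP} for rooted diagrams.

\paragraph{Finding the exceptional labels.}
An active component gains a factor $\sqrt{\log n}$ only at vertices whose degree
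in the state has order $\log n$. We take those vertices as pins. Disjoint paths
across the separator show that a sequence of moves meets at most $s$ pins, which
makes the variational problem finite-dimensional.

\paragraph{Excluding rare fields.}
High moments also see fields that violate \eqref{eq:feasible}. We suppress them
with a smoothed indicator of the typical event. The difficulty is to keep this
information after selecting the pins. It survives because the degree of a
vertex, viewed as an operator on the Boolean cube, flips only one sign at a time.

\subsection{Dependencies and reading guide}

Section~\ref{sec:model} studies the limit operator. Sections~\ref{sec:upper}
and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:sum}.
Section~\ref{sec:finite} proves Theorem~\ref{thm:finite} and computes examples.
Appendix~\ref{app:moments} contains the scalar estimates, and
Appendix~\ref{app:detached} deduces Theorem~\ref{thm:main}.
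The bound \eqref{eq:xfqt} is not used.

Besides textbook facts, we need only Boolean hypercontractivity \cite{OD}:
a polynomial $g$ of degree $k$ in independent signs satisfies
$\norm g_q\le(q-1)^{k/2}\norm g_2$ for $q\ge2$. By Minkowski's inequality this
also holds for polynomials with values in a Euclidean space. Constants may
depend on the shapes and coefficients, and $(n)_k$ is the falling factorial.

\section{The limit operator and its reductions}\label{sec:model}

By Menger's theorem, a shape has $s_\alpha$ disjoint $U$--$V$ paths. Each meets
a minimum separator $S$ exactly once. Hence
\begin{equation}\label{eq:menger}
 \text{$S$ is joined to $U$ in $A_S\cup S$, and to $V$ in $B_S\cup S$, by $|S|$ disjoint paths.}
\end{equation}
In particular, the vertices of $\phi(S)$ belong to the state both before and
after a move. A move is undone by a move of the transposed shape $\alpha^\top$,
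with the same weight. We say that a move \emph{touches} the image of the
extended map $\phi$.

\begin{lemma}[Boundedness]\label{lem:bounded}
A state admits at most $v^v$ moves for each $S$, and moves send skeletons to
skeletons. The operator $\cM_\alpha^R(t)$ is a homogeneous polynomial of degree
$a_\alpha$ in $t$, and
$\norm{\cM_\alpha^R(t)}\le C\norm t_\infty^{a_\alpha}$ with $C$ independent of $R$.
\end{lemma}
\begin{proof}
By \eqref{eq:menger}, each vertex of $S\cup B_S$ is reached from $V$ along a
path whose earlier vertices lie in $B_S$. The image of $V$ is prescribed, and
vertices of $\phi(B_S)$ have degree less than $v$. This gives the count.

In a skeleton, a free path from a surviving vertex to a root meets $\phi(S)$
before $\phi(B_S)$. From there it continues through $\phi(A_S)$ to a new root.
So the result is a skeleton.

Let $\nu$ count the moves from $\Gamma$ to type $\Gamma'$, and let $\nu'$ count
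the moves of $\alpha^\top$ from $\Gamma'$ to type $\Gamma$. Reversing a move
together with an isomorphism of its result gives
$\nu\aut\Gamma'=\nu'\aut\Gamma$. In orthonormal bases, the corresponding entry
is thus at most $\norm t_\infty^{a_\alpha}\sqrt{\nu\nu'}$ in absolute value.
Row and column sums are bounded, and the Schur test applies.
\end{proof}

\begin{lemma}[Few touched vertices survive]\label{lem:survive}
Consider a finite sequence of moves of the given shapes and their transposes,
in which new vertices always receive unused names. At most $s$ vertices of the
initial state are touched and never deleted.
\end{lemma}
\begin{proof}
Let $Y$ be the set of these vertices, and $Y_i$ the part touched by the first
$i$ moves. We show inductively that, after move $i$, the set $Y_i$ is joined to
the roots by $|Y_i|$ disjoint paths of touched vertices.

Let $(S,\phi)$ be the next move. Each of the paths starts outside $\phi(B_S)$
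and ends in $\phi(S\cup B_S)$, so it meets $\phi(S)$ before $\phi(B_S)$. Stop it
at its first vertex in $\phi(S)$. The move changes none of the remaining edges.
A vertex of $Y_{i+1}\setminus Y_i$ lies in $\phi(S)$ and, being untouched so
far, on none of the paths. Add it as a path of length zero. We now have
$|Y_{i+1}|$ disjoint paths ending in $\phi(S)$, so $|Y_{i+1}|\le s$. Extend them
to the new roots by \eqref{eq:menger}.
\end{proof}

\begin{proposition}[Reduction to $s$ pins]\label{prop:pins}
Put $\kappa_\eps=\max\{\norm{\cM^{[s]}(t)}:\max_JI_J(t)\le1+2\eps\}$. For every
finite $R$ and every field with $\max_JI_J(t)\le1+2\eps$, we have
$\norm{\cM^R(t)}\le\kappa_\eps$. Moreover $\kappa_\eps\to\kappa$ as $\eps\to0$.
\end{proposition}
\begin{proof}
The last assertion is continuity in $t$. For the first, form the bipartite graph
on column and row skeleton types whose edges are the moves, including those of
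weight zero. The operator is an orthogonal sum over the components of this
graph. Fix a component with at least one edge. Finitely many of its moves always
lie on one walk. By Lemma~\ref{lem:survive}, all its moves together touch a set
$J$ of at most $s$ pins.

The pins of $R\setminus J$ are not roots, and their edges never change in this
component. Take a finitely supported vector $f$ in it, and transform each
skeleton $\Gamma$ occurring in $f$, or resulting from a move from one, as
follows. Erase the edges between $R\setminus J$ and $R$, and discard the pins of
$R\setminus J$ that are then isolated. Make each remaining pin $z$ of
$R\setminus J$ free, and attach $\ell_z$ new leaves to it. Choose the $\ell_z$,
and their differences, larger than $v$ and all degrees present.

The result $\widehat\Gamma$ is a skeleton over $J$. Each $z$ is recognized by
its degree, and its new leaves are exactly its leaves that are not roots. So
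$\Gamma\mapsto\widehat\Gamma$ is injective on types and
$\aut\widehat\Gamma=\aut\Gamma\prod_z\ell_z!$. A move from $\widehat\Gamma$
cannot delete $z$, and therefore cannot reach its new leaves. Consequently
$\Gamma$ and $\widehat\Gamma$ have the same moves and weights, and
$\norm{\cM^R(t)f}\le\norm{\cM^J(t|_J)}\norm f$.

Finally, add pins to $J$ until there are $s$, and extend the field by zero. This
preserves the bounds on all $I_{J'}$, and the operator is unchanged on skeletons
that avoid the added pins.
\end{proof}

\section{Fourier states and the upper bound}\label{sec:upper}

Identify a state $(\mathbf i,F)$ on $[n]$ with the random vector
$\xi_Fe_{\mathbf i}$. These vectors are orthonormal for
$\norm f^2=\E|f(\xi)|^2$, where $|\cdot|$ is the Euclidean norm. Let $\cH_d$ be
the span of the states with $|F|\le d$, and let $\norm T_d$ be the norm of the
restriction of $T$ to $\cH_d$. Throughout, $1\le d=O(L)$. A quantity is
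\emph{negligible} if it is $O(n^{-1/2}L^C)$ for some $C$.

\subsection{Transitions determine separators}

Multiplication by $M_\alpha$ is the sum of the \emph{transitions}
\[
 (\phi(V),F)\longmapsto(\phi(U),F\triangle\phi(E)),\qquad\phi:W\hookrightarrow[n].
\]
Suppose that $h=0$. For a transition, let $A$ be the set of $w\in W$ with
$\phi(w)$ absent from the old state, let $B$ be the set with $\phi(w)$ absent
from the new state, and put $S=W\setminus(A\cup B)$. Each edge of $\phi(E)$
belongs to exactly one of the two states. Hence $A$ and $B$ are disjoint, and no
edge joins them. Also $A\cap V=B\cap U=\varnothing$. So $S$ is a separator, and
each component of $\alpha-S$ lies in $A$ or in $B$.

\begin{lemma}[Transition bounds]\label{lem:transition}
Let $\alpha$ be a core shape. After division by $n^{(v_\alpha-s_\alpha)/2}$, the
following sums of transitions have the stated norms on $\cH_d$.
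\begin{enumerate}
\item[(i)] Those with $S$ not minimum, or with $\phi(A\cup B)$ meeting a given
set of bounded size: negligible.
\item[(ii)] Those with a given minimum $S$: at most $Cd^{a(S)/2}$.
\item[(iii)] Those in (ii) for which some neighbor of an active component is
mapped to a vertex of degree at most $\theta$ in the old state: at most
$C(\theta+v)^{1/2}d^{(a(S)-1)/2}$.
\end{enumerate}
The same bounds hold for subsets of these transitions. For any shape with $h=0$,
$\norm{M_\alpha}_d\le n^{(v_\alpha-s_\alpha)/2}L^C$.
\end{lemma}
\begin{proof}
Fix $(A,B)$. If at most $x$ transitions leave each state and at most $y$ enter
each state, the Schur test bounds the norm by $\sqrt{xy}$. A state has $O(d)$
vertices, so $x\le n^{|A|}(Cd)^v$ and $y\le n^{|B|}(Cd)^v$. This gives the last
assertion and the first case of (i). In the second case of (i), one of $x,y$
loses a factor of order $n$.

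Let $S$ be minimum. As in Lemma~\ref{lem:bounded}, the old state leaves $O(1)$
choices for $\phi$ on $S\cup B_S$. For an active $K\subseteq B$, pick a neighbor
$z\in S$. There are at most $\deg\phi(z)\le d$ choices for the image of a given
neighbor of $z$ in $K$, and then $O(1)$ choices for the rest of $K$. Thus each
active component in $B$ contributes a factor $O(d)$ to $x/n^{|A|}$. By symmetry,
each one in $A$ contributes $O(d)$ to $y/n^{|B|}$. This proves (ii). In (iii),
one of these factors is $O(\theta+v)$.
\end{proof}

Consequently
\begin{equation}\label{eq:Mbounded}
 \norm M_d+\norm{M^*}_d\le C(d/L)^{a/2}\qquad(d\ge L,\ n\text{ large}).
\end{equation}
Apply $p=\lceil L\rceil$ alternating factors $M,M^*$ to each constant vector
$e_{\mathbf j}$ and sum the squared norms. This gives
$\E\norm M^{2p}\le n^{|V|}C^{2p}$, so $\norm M$ is bounded in every $L^q$. It
therefore suffices to prove Theorem~\ref{thm:sum} in probability. In the same
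way, any shape satisfies
\begin{equation}\label{eq:rough}
 \bigl(\E\norm{M_\alpha}^q\bigr)^{1/q}\le C_q\,n^{(v_\alpha+h-s_\alpha)/2}L^C,
\end{equation}
because its isolated vertices contribute a scalar factor at most $n^h$.

\subsection{The Gaussian model at a fixed set of pins}

Let $R\subseteq[n]$ have bounded size. Call a vector \emph{$R$-invariant} if it
is fixed by all permutations of $[n]$ that fix $R$ pointwise. For a type
$\Gamma$, let $\Phi_\Gamma$ be $(n-|R|)_{|\Gamma|}^{-1/2}$ times the sum over all
injective labelings of its free vertices in $[n]\setminus R$. These vectors form
an orthogonal basis of the invariant vectors, and
$\norm{\Phi_\Gamma}^2=\aut\Gamma$.

Take independent centered Gaussians $G_P$ of variance $\aut P$, one for each
type of piece. Write $\wick{\cdot}$ for the Wick product, so
$\wick{G_P^m}=(\aut P)^{m/2}\He_m(G_P/\sqrt{\aut P})$. Adding $m$ copies of $P$
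to a state without such copies multiplies $\aut$ by $m!(\aut P)^m$. Hence
\[
 \cU\,\Phi_{\Gamma\sqcup P_1\sqcup\dots\sqcup P_k}=\wick{G_{P_1}\cdots G_{P_k}}\,[\Gamma]
 \qquad(\Gamma\text{ a skeleton})
\]
defines an isometry from the invariant vectors into $L^2(G;\cK_R)$.

For a piece $P$ over a pin set $J\subseteq[n]$, define
\[
 X_P^J=n^{-|P|/2}\sum_\psi\xi_{\psi(P)},
\]
where $\psi$ labels the free vertices injectively in $[n]\setminus J$. Let
$M_\alpha^R$ be the sum of those transitions for which $S$ is optimal,
$\phi(A\cup B)$ avoids $R$, and all neighbors of active components are mapped
into $R$.

\begin{lemma}[Gaussian model]\label{lem:model}
For a fixed piece $P$ over $J\subseteq R$, we have $\norm{X_P^J}_d=O(\sqrt d)$.
On the $R$-invariant vectors of $\cH_d$, the operators
\[
 \cU X_P^J-G_P\,\cU
 \qquad\text{and}\qquad
 n^{-(v_\alpha-s_\alpha)/2}\,\cU M_\alpha^R-\wick{\cM_\alpha^R(G)}\,\cU
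\]
have negligible norm, uniformly in $R$. Here the Wick product is applied to each
monomial. Omitting it changes the second operator by $O(d^{(a_\alpha-2)/2})$,
and by nothing if $a_\alpha\le1$.
\end{lemma}
\begin{proof}
Suppose that from a state of type $\Lambda$ there are $\nu$ transitions of
$M^R_\alpha$ to type $\Lambda'$ with given $(A,B)$, not counting the choice of
labels for $A$. Then $|\Lambda'|=|\Lambda|+|A|-|B|$. By invariance, these
transitions contribute to $M_\alpha^R\Phi_\Lambda$ the multiple
\begin{equation}\label{eq:orbit}
 \nu\,(n-|R|-|\Lambda|)_{|A|}
 \sqrt{\frac{(n-|R|)_{|\Lambda|}}{(n-|R|)_{|\Lambda'|}}}
 =\nu\,n^{(|A|+|B|)/2}\bigl(1+O(d^2/n)\bigr)
\end{equation}
of $\Phi_{\Lambda'}$. All coefficients are nonnegative, so the relative error
$O(d^2/n)$ also holds in operator norm.

Such a transition consists of a move of the skeleton and, for each active $K$,
the addition or the removal of a piece $P(K,\phi)$. If the state has $m$ copies
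of $P$, then $j$ specified components of this type can be removed in
$(m)_j(\aut P)^j$ ways. This is exactly the multiplication rule
\[
 \wick{G_P^k}\;\wick{G_P^m}=\sum_j\binom kj(m)_j(\aut P)^j\,\wick{G_P^{k+m-2j}},
\]
which proves the claim for $M_\alpha^R$.

For $X_P^J$, define $A$ and $B$ on the free vertices of $P$. By the count in
Lemma~\ref{lem:transition}, the transitions are negligible unless $A\cup B$
contains all free vertices and its image avoids $R$. Since the free vertices are
connected, the remaining transitions add or remove one copy of $P$. Their norm
is $O(\sqrt d)$, and \eqref{eq:orbit} identifies them with $G_P$.

Finally, multiplication by $G_P$ has norm $O(\sqrt d)$ on polynomials of degree
$O(d)$, and a monomial differs from its Wick product by terms whose degree is
smaller by at least two.
\end{proof}

\subsection{A low-degree inequality on typical inputs}

For $J\subseteq[n]$ with $1\le|J|\le s$, put $X^J=(X_P^J)_{P\in\cP_J}$ and
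$\cI_J=I_J(X^J/\sqrt L)$. Fix $\eps>0$. Let $\cB$ be the set of sign vectors
within Hamming distance $s$ of the event $\{\max_J\cI_J>1+\eps\}$. The next
estimate is the main step.

\begin{proposition}[Low-degree inequality]\label{prop:key}
Fix $C_0\ge1$ and a column index $\mathbf j_0$. If $f\in\cH_{C_0L}$ is a
$\mathbf j_0$-invariant unit vector and $\norm{f\one_\cB}\le n^{-2s-1}$, then
$\norm{Mf}\le\kappa_\eps+o(1)$.
\end{proposition}
\begin{proof}
Fix $\eta\in(0,1)$ and an integer $m\ge\max(a,1)$. In this proof $C$ may depend
on $C_0$ and $\eps$, but not on $\eta$ or $m$. The terms $o(1)$ may depend on all
of these.

\emph{Selecting the pins.}
The operators $M$ and $\cI_J^m$ change each degree in a state by at most
$b=4mv$. A state in $\cH_{C_0L}$ has a bounded number of vertices of degree at
least $\eta L-b$. By averaging, there is an integer $\theta\in[\eta L,2\eta L]$
such that the states with some degree within $b$ of $\theta$ carry $o(1)$ of the
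squared norm of $f$. Remove these states, and call the remainder $f'$.

Assign to each state the set $R$ consisting of $\mathbf j_0$ and all vertices of
degree above $\theta$, and split $f'=\sum_Rf_R$ accordingly. The size of $R$ is
bounded, and $f_R$ is $R$-invariant. Applying $M$ or $\cI_J^m$ to $f_R$ does not
change the assigned set. The images of different $f_R$ are therefore orthogonal.

\emph{Passing to the model.}
In the states of $f_R$, all vertices outside $R$ have degree at most $2\eta L$.
Lemmas~\ref{lem:transition} and~\ref{lem:model} give
\[
 \norm{Mf_R}\le\bigl\|\cM^R(G/\sqrt L)\,\cU f_R\bigr\|+(C\sqrt\eta+o(1))\norm{f_R}.
\]
For every field $t$,
\[
 \norm{\cM^R(t)}^2\le\kappa_\eps^2+C(1+2\eps)^{-2m}\sum_{J\subseteq R}I_J(t)^{2m}.
\]
This is Proposition~\ref{prop:pins} if $\max_JI_J(t)\le1+2\eps$. Otherwise it
follows from Lemma~\ref{lem:bounded}, since $\norm t_\infty^2\le C\max_JI_J(t)$.
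Insert $t=G/\sqrt L$, use Lemma~\ref{lem:model} to replace $G$ by $X^J$, and sum
over $R$. With \eqref{eq:Mbounded}, we obtain
\begin{equation}\label{eq:almost}
 \norm{Mf}\le\bigl(\kappa_\eps^2+C(1+2\eps)^{-2m}\Sigma\bigr)^{1/2}+C\sqrt\eta+o(1),
 \qquad
 \Sigma=\sum_R\sum_{J\subseteq R}\norm{\cI_J^mf_R}^2 .
\end{equation}

\emph{Using the support of $f$.}
Let $\deg_z$ multiply each state by the degree of $z$, and put
$Q_J=\prod_{z\in J\setminus\mathbf j_0}(\deg_z/L)$. Degrees sum to at most
$2C_0L$, so
\begin{equation}\label{eq:Q}
 \sum_JQ_J^2\le C\qquad\text{on }\cH_{C_0L}.
\end{equation}
For $J\subseteq R$, we have $Q_J\ge\eta^s$ on the states of $\cI_J^mf_R$. The
matrix of $\cI_J^m$ is nonnegative and has bounded norm at degree $O(L)$. The
entries of its commutator with $Q_J$ are $O(1/L)$ times its own entries. Hence
\[
 \norm{\cI_J^mf_R}\le\eta^{-s}\norm{\cI_J^mQ_Jf_R}+o(1)\norm{f_R}.
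\]
Sum the squares, use orthogonality, and replace $f'$ by $f$ using \eqref{eq:Q}:
\[
 \Sigma\le\eta^{-2s}\sum_J\norm{\cI_J^mQ_Jf}^2+o(1).
\]

On the Boolean cube, $\deg_z=\frac12\sum_{e\ni z}(1-\mathrm{flip}_e)$, where
$\mathrm{flip}_e$ changes the sign of $\xi_e$. Thus $\norm{Q_J}\le n^s$, and
$(Q_Jf)(\xi)$ depends only on the values of $f$ within distance $s$ of $\xi$.
If $\cI_J(\xi)>1+\eps$, all these points lie in $\cB$. It follows that
$\norm{\one_{\{\cI_J>1+\eps\}}Q_Jf}\le n^{-s-1}$. By Cauchy--Schwarz,
\[
 \norm{\cI_J^mQ_Jf}^2\le(1+\eps)^{2m}\norm{Q_Jf}^2+n^{-s-1}\norm{\cI_J^{2m}Q_Jf}.
\]
The last norm is $O(1)$ and there are $O(n^s)$ sets $J$. By \eqref{eq:Q},
$\Sigma\le C\eta^{-2s}(1+\eps)^{2m}+o(1)$. In \eqref{eq:almost}, let
$n\to\infty$, then $m\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{From the inequality to a norm bound}

A large norm on a non-vanishing event will produce a vector contradicting the
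proposition. The following cutoff is constructed in Appendix~\ref{app:moments}.

\begin{lemma}[Noise cutoff]\label{lem:cutoff}
There are $c,C>0$, depending on $\eps$, with the following property. For each
small $\delta>0$ and all large $n$, there is a permutation-invariant scalar
polynomial $\chi$ of degree at most $\delta^{-2}L$ with
\[
 \norm\chi\le1,\qquad\norm{\chi-1}=o(1),\qquad\norm{\chi\one_\cB}\le n^{C-c/\delta}.
\]
\end{lemma}

\begin{proof}[Upper bound in Theorem~\ref{thm:sum}]
Suppose that $\lambda>\kappa$ and $\Prob\{\norm M>\lambda\}\ge c_0>0$ along a
subsequence. Choose $\eps$ and $C_1$ with
$\lambda e^{-|V|/(4C_1)}>\kappa_\eps$, and put $p=\lceil C_1L\rceil$. Set
\[
 \mu_k=\E\bigl[\chi^2\langle e_{\mathbf j_0},(M^*M)^ke_{\mathbf j_0}\rangle\bigr],
 \qquad f=\mu_{2p}^{-1/2}\,\chi\,(M^*M)^pe_{\mathbf j_0}.
\]
Then $f$ is a $\mathbf j_0$-invariant unit vector of degree $O(L)$. By symmetry,
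$\mu_k$ is a weighted expected normalized trace, so
$\mu_{2p}\ge\frac12c_0n^{-|V|}\lambda^{4p}$. The $\mu_k$ are the moments of a
measure on $[0,\infty)$ of mass at most one. H\"older's inequality gives
\[
 \norm{Mf}^2=\frac{\mu_{2p+1}}{\mu_{2p}}\ge\mu_{2p}^{1/(2p)}
 \ge(1-o(1))\lambda^2e^{-|V|/(2C_1)}.
\]
For small $\delta$, \eqref{eq:Mbounded} at degree $2\delta^{-2}L$ shows that
$\mu_{4p}^{1/2}=\norm{(M^*M)^{2p}\chi e_{\mathbf j_0}}\le(C\delta^{-a})^{4p}$.
By Cauchy--Schwarz,
\[
 \norm{f\one_\cB}^2\le\mu_{2p}^{-1}\norm{\chi\one_\cB}\,\mu_{4p}^{1/2}
 \le n^{C\log(1/\delta)-c/\delta},
\]
with $c,C$ independent of $\delta$. For a small enough fixed $\delta$ this is at
most $n^{-4s-2}$, and Proposition~\ref{prop:key} is contradicted.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

We first show that test vectors pinned at any $s$ labels reproduce the limit
operator at the field found there. We then find labels with a prescribed field.

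Take $R=[s]$. Toggling an edge between two pins commutes with $\cM^R(t)$.
Diagonalizing these toggles writes $\cM^R(t)$ as an orthogonal sum of operators
$\cM(t,\zeta)$, indexed by $\zeta\in\{\pm1\}^{\binom R2}$. They act on the span
$\cK^0$ of the skeletons with no edge between pins, and each such edge $e$ in a
result is replaced by the factor $\zeta_e$. For an injection $x:R\to[n]$,
identify $R$ with its image. Let $X^x=(X_P^{x(R)})_{P\in\cP_R}$, let $\xi^x$
list the signs between the pins, and write $f_x=\cU^{-1}f$.

Call a polynomial \emph{small} if it has bounded degree and $L^2$ norm
$O(n^{-c})$ for a fixed $c>0$. By hypercontractivity and a union bound, any
$O(n^s)$ uniformly small polynomials are simultaneously $O(n^{-c/2})$ with
probability tending to one.

\subsection{Pinned test vectors}

\begin{lemma}[Simultaneous test vectors]\label{lem:test}
Fix a finitely supported $f\in\cK^0$. With probability tending to one, uniformly
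in $x$,
\[
 |f_x|=\norm f+o(1),\qquad
 |Mf_x|=\bigl\|\cM(X^x/\sqrt L,\xi^x)f\bigr\|+o(1).
\]
\end{lemma}
\begin{proof}
First, for skeletons $\Gamma,\Gamma'$ with no edges between pins,
\begin{equation}\label{eq:gram}
 \langle\Phi_\Gamma(\xi),\Phi_{\Gamma'}(\xi)\rangle-\langle[\Gamma],[\Gamma']\rangle
 \quad\text{is small}.
\end{equation}
To see this, group the pairs of labelings with equal roots by their overlap.
Suppose that $k$ free vertices are shared, and that $k'$ of them are isolated in
the symmetric difference of the edge sets. Every unshared free vertex keeps an
edge. By orthogonality of monomials, the normalized sum over this pattern has
$L^2$ norm $O(n^{(k'-k)/2})$. If $k'=k$, the shared set contains the free roots
and is closed under taking free neighbors in both graphs. It then contains all
free vertices, and the pattern is an isomorphism. Each isomorphism contributes
one, which proves \eqref{eq:gram} and the first assertion.

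Next apply $n^{-(v_\alpha-s_\alpha)/2}M_\alpha$ to $f_x$, and discard the
transitions in Lemma~\ref{lem:transition}(i). The remaining transitions outside
$M_\alpha^R$ create fewer than $a_\alpha$ pieces, because either $S$ is not
optimal or some active component is attached to a free vertex. They produce a
bounded vector on finitely many types. By Lemma~\ref{lem:model}, the image of
$f_x$ is therefore, up to a small polynomial,
\[
 \cU^{-1}\bigl(\cM_\alpha^R(G)f+\rho(G)\bigr),
\]
where $\rho$ has degree less than $a_\alpha$ and bounded coefficients in a fixed
finite-dimensional subspace of $\cK_R$. By the same lemma,
$\cU^{-1}(q(G)[\Gamma])-q(X^x)\Phi_\Gamma$ is small for each fixed monomial $q$.
The tail bound \eqref{eq:tail} shows that all coordinates of all $X^x$ are
$O(\sqrt L)$ with probability tending to one. So $\rho$ disappears after
division by $L^{a_\alpha/2}$. An edge between pins multiplies $\Phi_\Gamma$ by
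its sign. Sum over $\alpha$ and use \eqref{eq:gram}.
\end{proof}

\subsection{Realizing a feasible field}

\begin{lemma}[Realization]\label{lem:realize}
Let $\max_JI_J(t)<1$, let all $t_P$ be nonzero, and fix $\zeta$. With
probability tending to one, some $x$ satisfies $X^x/\sqrt L=t+o(1)$ and
$\xi^x=\zeta$.
\end{lemma}
\begin{proof}
There is nothing to prove if $s=0$. Choose $0<\eta<1-\max_JI_J(t)$ and disjoint
sets $\Lambda_1,\dots,\Lambda_s$ of $\lfloor n^{1-\eta}\rfloor$ labels each.
Consider only $x\in\prod_i\Lambda_i$. Let $Y_P(x)$ be the part of $X_P^x$ whose
free labels avoid $\bigcup_i\Lambda_i$, rescaled to variance one. Then
$X_P^x-\sqrt{\aut P}\,Y_P(x)$ is small. These variables are independent of the
signs inside $\bigcup_i\Lambda_i$. Moreover, $Y_P(x)=Y_P(y)$ if $x$ and $y$
agree on $\partial P$, and any other two of them have no monomial in common.
By Lemma~\ref{lem:moments}, their joint moments of order $O(L)$ are Gaussian up
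to a relative error $O(n^{-1/7})$.

Let $k_P=Lt_P^2/\aut P+O(1)$ be an even integer, and put
$u_P(y)=\operatorname{sgn}(t_P)\,y/\sqrt{k_P}$. Define
\[
 \omega_P(y)=\frac{y^{k_P}(1+u_P(y))^2}{(2+1/k_P)(k_P-1)!!}\ge0 .
\]
For a standard Gaussian $g$, we have $\E\omega_P(g)=1$. Since
$\E g^k(1-g^2/k)^2=(k-1)!!\,(2k+3)/k^2$ for even $k$, we also have
$\E[\omega_P(g)(u_P(g)-1)^2]=O(1/L)$. Set
\[
 \Psi(x)=\prod_{e\in\binom R2}(1+\zeta_e\xi^x_e)\,
 \prod_P\omega_P(Y_P(x))\,\one\{|u_P(Y_P(x))-1|\le L^{-1/4}\}.
\]
Chebyshev's inequality under the weight $\prod_P\omega_P$ gives
$\E\Psi(x)=1-o(1)$.

If $x$ and $y$ differ in every coordinate, dropping the indicators gives
$\E\Psi(x)\Psi(y)\le1+o(1)$. Suppose that they agree exactly on
$J\ne\varnothing$. On its indicator, $\omega_P$ is at most $e^{k_P/2+o(L)}$, by
Stirling's formula. Use this for the factors of $\Psi(y)$ with
$\partial P\subseteq J$, and bound the sign factors by a constant. The remaining
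factors involve distinct variables, so
\[
 \E\Psi(x)\Psi(y)\le n^{|J|I_J(t)+o(1)}.
\]
These pairs form a fraction $O(n^{-(1-\eta)|J|})$ of all pairs, and so contribute
$o(1)$ to the average. The average of $\Psi(x)$ thus has first and second
moments tending to one. It is positive with probability tending to one, and any
$x$ with $\Psi(x)>0$ has the required properties.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:sum}]
The fields allowed in Lemma~\ref{lem:realize} are dense in the feasible set.
Given $\gamma>0$, choose such a field $t$, a sign pattern $\zeta$, and a
finitely supported unit vector $f\in\cK^0$ with
$\norm{\cM(t,\zeta)f}>\kappa-\gamma$. At the tuple supplied by
Lemma~\ref{lem:realize}, Lemma~\ref{lem:test} gives
$\norm M\ge|Mf_x|/|f_x|\ge\kappa-\gamma-o(1)$.
\end{proof}

\section{Finite evaluation and worked constants}\label{sec:finite}

\subsection{Truncating the skeletons}

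A short sequence of moves sees only a small part of a large skeleton. There are
just polynomially many possibilities for that part, by an exploration argument
of the kind used by Fomin and Villanger \cite{FV}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The lower bound holds for any compression. The number $\kappa_\alpha^{(r)}$
maximizes the norm of a finite matrix of polynomials with algebraic coefficients
over a compact set defined by rational quadratic inequalities. It is algebraic
and computable by the Tarski--Seidenberg theorem.

For the upper bound, taking absolute values of entries lets us assume $t\ge0$.
To avoid automorphism factors, we label the skeletons in $[n]$. For a pin set
$Y$ with a nonnegative feasible field, let $T_Y$ be the following operator on
labeled skeletons: each move, with each choice of labels for $A_S$ outside the
old state and $Y$, contributes its weight times $n^{-(|A_S|+|B_S|)/2}$. By the
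calculation \eqref{eq:orbit}, $T_Y$ converges to $\cM^Y_\alpha$ on invariant
vectors of bounded size, uniformly in the field. Its compression to at most $r$
free vertices is nonnegative and commutes with relabeling. It therefore has an
invariant top singular vector, obtained by averaging a nonnegative one. If
$|Y|\le s$, this compression has norm at most $\kappa_\alpha^{(r)}+o(1)$.

Let $R=[s]$ and $\cM=\cM_\alpha^R(t)$. Take a nonnegative, finitely supported
unit vector $f\in\cK_R$, and put $\tilde f=\cU^{-1}f$. Up to $o(1)$, the number
$\langle f,(\cM^*\cM)^kf\rangle$ is a sum over labeled walks
$\sigma_0,\dots,\sigma_{2k}$, each contributing
$\tilde f(\sigma_0)\tilde f(\sigma_{2k})$ times a product of entries of $T_R$.
Walks that reuse a deleted label contribute $O(1/n)$, and we omit them.

For such a walk, let $D$ be the set of deleted vertices of $\sigma_0$, and let
$Y$ be the set of its other touched vertices. By Lemma~\ref{lem:survive},
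$|Y|\le s$. The \emph{base} of the walk consists of $Y$ and the edges of
$\sigma_0$ not contained in $D\cup Y$. These edges never change, and the
reversed walk has the same base.

When a vertex of $\sigma_0$ is first touched, it is either a root of $\sigma_0$
or is reached from a vertex being deleted, along an edge that has not yet been
changed. Hence $D\cup Y$ is found by a search of $\sigma_0$ that starts from the
roots and continues only through vertices of $D$. The search lists at most
$2kv=r$ vertices, and is determined by the positions of the vertices of $Y$ in
this list. A given $\sigma_0$ thus has at most
$\sum_{j\le s}\binom rj\le(r+1)^s$ possible bases.

Now fix a base and erase its edges. Each walk with this base becomes a walk of
skeletons over the pin set $Y$, with at most $r$ free vertices, and is
determined by it. The weights come from the feasible field that agrees with $t$
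on pieces with feet in $Y\cap R$ and vanishes elsewhere. These walks therefore
contribute at most
\[
 \bigl(\kappa_\alpha^{(r)}+o(1)\bigr)^{2k}\sum_\sigma\tilde f(\sigma)^2,
\]
where $\sigma$ ranges over the states admitting this base. Summing over bases
gives $\langle f,(\cM^*\cM)^kf\rangle\le(r+1)^s(\kappa_\alpha^{(r)})^{2k}$.
Since $\cM$ has nonnegative entries, the supremum of the left side over $f$ is
$\norm\cM^{2k}$.
\end{proof}

\subsection{Closed forms and examples}

\begin{corollary}[Separators of size one]\label{cor:closed}
Let $\alpha$ be a core shape with $s=1$ and $a_*\ge1$. For an optimal separator
$\{z\}$, pin $z$. Let $\Gamma_U(z)$ and $\Gamma_V(z)$ be the skeletons induced on
$A_{\{z\}}\cup\{z\}$ and $B_{\{z\}}\cup\{z\}$, with roots $U$ and $V$. Let
$m_P(z)$ count the active components of type $P$. Then
\[
 \kappa_\alpha^2=\max_z\ \aut\Gamma_U(z)\,\aut\Gamma_V(z)
 \prod_{P:\,m_P(z)>0}\left(\frac{2m_P(z)\aut P}{a_*}\right)^{m_P(z)} .
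\]
\end{corollary}
\begin{proof}
A move of nonzero weight sends $z$ to the only pin. The deleted set then
contains the free roots and is closed under taking free neighbors, so the
skeleton is $\Gamma_V(z)$. There are $\aut\Gamma_V(z)$ such moves, each with
result $\Gamma_U(z)$. This gives a block of rank one and squared norm
$\aut\Gamma_U(z)\aut\Gamma_V(z)\prod_Pt_P^{2m_P(z)}$. If $z$ precedes $z'$ on a
$U$--$V$ path, then $A_{\{z\}}\subsetneq A_{\{z'\}}$ and
$B_{\{z'\}}\subsetneq B_{\{z\}}$. Different blocks therefore have orthogonal
domains and ranges. Maximize each one subject to $\sum_Pt_P^2/\aut P\le2$.
\end{proof}

\begin{example}[Leaf-decorated chains]
Attach $q_j$ leaves to the $j$th internal vertex of a path whose ends are $U$
and $V$, and suppose that $q=\max_jq_j\ge1$. For this family from \cite{XFQT},
the corollary gives $\kappa_\alpha^2=2^q\prod_jq_j!/q!$. The decorations $(2,0)$
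and $(1,1)$ give the constants $2$ and $\sqrt2$ quoted in the introduction.
\end{example}

\begin{example}[Proper subsets matter]
Let $U=V=(x,y)$, with two leaves at $x$ and one at $y$. The operator is
diagonal, and its nonzero entries have the form $t_1^2t_2$, where $t_i$ is the
weight of a leaf at pin $i$. The constraints $t_i^2\le2$ give
$\kappa_\alpha=2^{3/2}$. Keeping only the constraint $t_1^2+t_2^2\le4$ would
give the larger value $16/(3\sqrt3)$.
\end{example}

\begin{example}[An outlier without a logarithm]\label{ex:cycle}
The shape of \eqref{eq:cycle} is a four-cycle whose only minimum separator is
$V$, and $a_*=0$. Every skeleton with one root has a single move, which attaches
the cycle at the root, and distinct types have distinct results. The move
preserves $\aut$ unless the skeleton is one free vertex, in which case it
doubles $\aut$. Hence $\kappa_\alpha=\sqrt2$. On the other hand, expanding in
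monomials shows that every entry of $n^{-3}M^*M-I$ has $L^2$ norm $O(1/n)$. The
expected squared Frobenius norm of this matrix is bounded, so the limiting
singular value law of $n^{-3/2}M$ is a point mass at $1$. Thus the bulk spectrum
does not determine the constant, even when $a_*=0$.
\end{example}

\section{Concluding remarks}

The exponents in \eqref{eq:xfqt} depend on the size of the minimum separators
and the number of their active components. The constant depends in addition on
the symmetries of these components, on the vertices they attach to, and on the
way that different optimal separators interact through moves.

The results concern fixed shapes and uniform signs. We prove no rate of
convergence in $n$ and no law for the fluctuations around the constant. For a
general shape, the answer is a variational formula with the error bound of
Theorem~\ref{thm:finite}; we do not know whether $\kappa_\alpha$ is always
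algebraic.

\appendix
\section{Gaussian moments and the noise cutoff}\label{app:moments}

\begin{lemma}[Moments of logarithmic order]\label{lem:moments}
Fix a bounded pin set in $[n]$ and a bounded number of disjoint families
$\mathcal C_i$ of labeled pieces with at most $v$ free vertices. Let
$Y_i=\sum_{c\in\mathcal C_i}y_c\xi_c$, where
$\sum_{c\in\mathcal C_i}y_c^2=1$ and $|y_c|\le Kn^{-|c|/2}$ for a fixed $K$.
If $k=\sum_ik_i=O(L)$ and the $g_i$ are independent standard Gaussians, then
\[
 \Bigl|\E\prod_iY_i^{k_i}-\E\prod_ig_i^{k_i}\Bigr|
 =O(n^{-1/7})\prod_i\E|g_i|^{k_i}.
\]
\end{lemma}
\begin{proof}
Expand the product into sequences of $k$ pieces. A sequence contributes only if
it covers each edge evenly, so that each free vertex occurs at least twice.
Call a position \emph{regular} if each of its free vertices occurs exactly
twice. The two pieces through such a vertex have the same edges there. By
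connectivity, a regular piece equals the piece at exactly one other position,
and shares no free vertex with the rest. The two positions belong to the same
family.

Sequences with only regular positions exist only if all $k_i$ are even. The
pieces through a given free vertex have $\sum y_c^2=O(1/n)$. These sequences
therefore contribute $(1-O(k^2/n))\prod_i(k_i-1)!!$.

Suppose that $j\ge1$ positions are irregular, with $N\le vj$ occurrences of free
vertices among them. At least $j$ occurrences are at vertices of multiplicity
three or more. There are thus at most $N/2-j/6$ distinct free vertices in these
positions. The positions, types, and overlaps can be chosen in at most
$(Ck^{v+1})^j$ ways, and the coefficients multiply to at most $K^jn^{-N/2}$ in
absolute value. The regular positions contribute at most
$C\prod_i\E|g_i|^{k_i}$. It remains to sum $(Ck^{v+1}n^{-1/6})^j$ over $j\ge1$.
\end{proof}

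Markov's inequality at an even order $u^2L+O(1)$ gives, for each fixed $u>0$,
\begin{equation}\label{eq:tail}
 \Prob\{|Y_i|\ge u\sqrt L\}\le n^{-u^2/2+o(1)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
The quantity $\sqrt{2|J|L\,\cI_J}$ is the Euclidean norm of the vector
$(X_P^J/\sqrt{\aut P})_P$, whose dimension is bounded. Apply \eqref{eq:tail} in
the directions of a sufficiently fine finite net. This gives
$\Prob\{\cI_J>1+\eps/2\}\le n^{-|J|(1+\eps/4)}$ for large $n$. Hence
$\mathcal G=\{\max_J\cI_J\le1+\eps/2\}$ has probability $1-o(1)$.

Let $\Omega$ contain each pair independently with probability $\delta$, and let
$\xi^\Omega$ be $\xi$ with those signs flipped. Put
$\chi_0(\xi)=\Prob\{\xi^\Omega\in\mathcal G\mid\xi\}$. Then $0\le\chi_0\le1$ and
$\E\chi_0\to1$. The noise multiplies the Fourier coefficients of degree $j$ by
$(1-2\delta)^j$. So the truncation $\chi$ of $\chi_0$ at degree $\delta^{-2}L$
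satisfies $\norm{\chi-\chi_0}\le n^{-2/\delta}$. It remains to bound
\[
 \norm{\chi_0\one_\cB}^2\le\Prob\{\xi^\Omega\in\mathcal G,\ \xi\in\cB\}.
\]

Write $\xi'=\xi^\Omega$, which is uniform and independent of $\Omega$. On the
displayed event there are $J$, $P$, and a set $\Omega'$ of at most $s$ pairs with
\[
 \bigl|X_P^J(\xi')-X_P^J\bigl((\xi')^{\Omega\triangle\Omega'}\bigr)\bigr|\ge c_\eps\sqrt L .
\]
There are $n^{O(1)}$ choices of $J,P,\Omega'$. Condition on $\Omega$. Except with
exponentially small probability, $\Omega\triangle\Omega'$ has maximum degree at
most $3\delta n$. Only a fraction $O(\delta)$ of the copies of $P$ then meet it.
The difference above is a sum over these copies, with coefficients
$O(n^{-|P|/2})$ and variance at most $C\delta$. Its even moments increase when
the coefficients are replaced by larger absolute values, so we may take the
variance to be exactly $C\delta$. The moment bound behind \eqref{eq:tail} now
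gives probability at most $n^{-c/\delta}$, and a union bound finishes the proof.
\end{proof}

\section{Detached components and completion of the main theorem}\label{app:detached}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bounded} shows that $\kappa_\alpha$ is finite. For positivity,
pin an optimal $S$ and take a small positive field. The skeleton induced on
$S\cup B_S$ has a move of positive weight, and all entries are nonnegative.

The isolated vertices multiply the matrix by $(n-v+h)_h\sim n^h$, so assume that
$h=0$. Let $\alpha_0$ be the core. Let $Z$ be the scalar graph matrix of the
union of the detached components, which has $v_1$ vertices. Grouping pairs of
embeddings by their overlap gives
\[
 ZM_{\alpha_0}=M_\alpha+\sum_\beta M_\beta .
\]
Each $\beta$ is obtained by identifying a nonempty set $I$ of core vertices with
detached vertices and canceling doubled edges. Let $I_0\subseteq I$ be the set
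of non-boundary vertices that become isolated, and put $I_1=I\setminus I_0$.
All neighbors of $I_0$ in the core lie in $I$. Since every core component meets
the boundary, there is a vertex $z\in I_1$.

A $U$--$V$ path in the core that meets $I_0$ must meet $I_1$ on both sides of
that visit. A path avoiding $I_1\setminus\{z\}$ therefore meets $I$ in at most
one vertex, and survives in $\beta$. It follows that $s\le s_\beta+|I_1|-1$. The
exponent of $\beta$ in \eqref{eq:rough} is thus
\[
 \frac{v-|I|+|I_0|-s_\beta}2\le\frac{v-s-1}2 ,
\]
and all terms $M_\beta$ vanish in every $L^q$ after normalization.

The limit of $Z$ is due to Janson \cite{Janson}, and also follows from the
lemmas above. Lemma~\ref{lem:model} with $R=\varnothing$ shows that
$n^{-v_1/2}Z$ differs by a small polynomial from
\[
 \prod_H(\aut H)^{m_H/2}\He_{m_H}\bigl(X_H^\varnothing/\sqrt{\aut H}\bigr).
\]
By Lemma~\ref{lem:moments}, this converges in distribution to $Z_\alpha$, and by
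hypercontractivity it is bounded in every $L^q$. By Theorem~\ref{thm:sum}, the
normalized norm of $M_{\alpha_0}$ converges to $\kappa_\alpha$ in every $L^q$.
Slutsky's theorem gives the limit in distribution, and the $L^q$ bounds give
convergence of all moments.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMP} K.~Ahn, D.~Medarametla, and A.~Potechin.
Graph matrices: norm bounds and applications. arXiv:1604.03423.

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

\bibitem{BLNvH} A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel.
Matrix chaos inequalities and chaos of combinatorial type. \emph{STOC}, 2025.

\bibitem{BK} E.~Bolthausen and N.~Kistler.
On a nonhierarchical version of the generalized random energy model.
\emph{Ann. Appl. Probab.} 16, 2006.

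\bibitem{CP} W.~Cai and A.~Potechin.
The spectrum of the singular values of Z-shaped graph matrices. arXiv:2006.14144, 2020.

\bibitem{CPTX} S.~de la Cerda, A.~Potechin, M.~Tulsiani, and J.~Xu.
Sharp phase transition for ellipsoid fitting. arXiv:2608.12415, 2026.

\bibitem{FV} F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics. \emph{Combinatorica} 32, 2012.

\bibitem{Janson} S.~Janson.
Orthogonal decompositions and functional limit theorems for random graph statistics.
\emph{Mem. Amer. Math. Soc.} 111, no.~534, 1994.

\bibitem{JP} C.~Jones and L.~Pesenti.
Fourier analysis of iterative algorithms. \emph{ICALP}, 2025.

\bibitem{OD} R.~O'Donnell.
\emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{PX} A.~Potechin and J.~Xu.
Sharp Lov\'asz-theta bounds on random graphs. arXiv:2609.30064, 2026.

\bibitem{XFQT} H.~Xu, S.~Fu, Y.~Qiao, and D.~Tao.
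Sharp norms from finite structure: graph matrices and structured chaoses.
arXiv:2609.14266, 2026.
\end{thebibliography}
\end{document}
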